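\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}
\usepackage{geometry}
\newcommand{\real}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Existence for a quasilinear Hardy-H\'enon equation]{A short proof of existence for a parabolic Hardy-H\'enon equation\\ with quasilinear degenerate diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the existence theorem of Iagar and Lauren\c{c}ot for
\begin{equation*}
	\partial_t u=\Delta u^m+|x|^{\sigma}u^p, \qquad t>0, \ x\in\real^N,
\end{equation*}
with $m>1$, $p>1$ and $\max\{-2,-N\}<\sigma<0$. Solutions are global when $p\le p_G:=1-\sigma(m-1)/2$ and otherwise exist for a time depending on the initial condition only through a subcritical $L^q$-norm. The proof rests on one energy estimate, for a convex function which behaves like $u^q$ for small $u$ and becomes infinite at a finite level. It bounds the $L^q$-norm and the $L^\infty$-norm at the same time, with no iteration on exponents or levels and no regularizing effect, and it requires only the Sobolev embedding. The same estimate provides global and uniformly bounded solutions for small data in the critical norm. One endpoint assertion of the original statement, a gradient bound for integrable data, is shown to be false.
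\end{abstract}

\maketitle

\section{Introduction}\label{sec.int}

This note is concerned with the existence of non-negative solutions to the Cauchy problem
\begin{subequations}\label{cp}
\begin{align}
	\partial_t u & = \Delta u^m + |x|^\sigma u^p, \qquad t>0, \ x\in\real^N, \label{eq1}\\
	u(0) & = u_0, \qquad x\in\real^N, \label{ic}
\end{align}
\end{subequations}
in any dimension $N\ge1$ and in the range of exponents
\begin{equation}
	m>1, \quad p>1, \quad \max\{-2,-N\}<\sigma<0. \label{exp}
\end{equation}
Since the weight is unbounded at the origin, the source term may be unbounded even when $u$ is bounded, and comparison with solutions depending only on time is not available. An $L^\infty$-bound therefore has to make use of the diffusion, and obtaining it is the main difficulty.

For $m=1$ this is done with the heat kernel, see \cite{BSTW17}. For $m>1$, weights which are bounded near the origin are treated in \cite{AdB91}, and the Fujita exponent of~\eqref{eq1} is found in \cite{Qi98}. The existence theory in the whole range~\eqref{exp} is due to Iagar and Lauren\c{c}ot \cite{IL}, who also study uniqueness and blow-up. They prove in particular that their solutions are global whenever
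\begin{equation*}
	p\le p_G := 1-\frac{\sigma(m-1)}{2},
\end{equation*}
an exponent which had appeared in the study of self-similar solutions \cite{IMS23}. The recent work \cite{BBM26}, where barriers are built for data with algebraic decay, takes this theory as its starting point, and we know of no other proof of it.

The existence proof in \cite{IL} has three stages. An $L^q$-bound is first derived from the Caffarelli-Kohn-Nirenberg inequalities \cite{CKN1984}, in the version for Lebesgue exponents below one due to Li and Yan \cite{LiYan2023}. It is then extended to all higher finite exponents. Finally, the resulting integrability of the source is turned into an $L^\infty$-bound by a regularizing effect of Kawanago \cite{Ka93}. Small data in the critical norm are handled by a further argument.

Our purpose is to replace all of this by a single estimate. We differentiate $\int z(u)^q\,dx$ instead of $\int u^q\,dx$, where $z$ is convex. It turns out that the diffusion still absorbs the source as long as $z'(s)\le (z(s)/s)^{1+a}$, with $a=q(\sigma+2)/N$. The choice $z(s)=s$ is one solution of the corresponding differential equation, but there are others, namely
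\begin{equation}
	z(s) = \big(s^{-a}-L^{-a}\big)^{-1/a}, \qquad 0<s<L, \label{z}
\end{equation}
and they blow up at the level $L$. A bound on $\int z(u)^q\,dx$ thus controls $\|u\|_q$ and also forces $u<L$. The dichotomy at $p=p_G$ is then read off from the scaling of~\eqref{eq1}.

Several ingredients are borrowed. The monotone approximation and the final use of Gronwall's lemma follow \cite{IL}, with a different truncation of the source. Confining a solution by means of a singular convex functional is an idea familiar from thin film equations \cite{BF90} and cross-diffusion systems \cite{Ju15}, although we have not seen~\eqref{z} used for this purpose. Lemma~\ref{lem.sob} is an elementary special case of \cite{CKN1984}, for which we include a proof, and applying such an inequality to truncations and summing over the levels is Maz'ya's method, see \cite{BCLS95}.

\section{Main results}\label{sec.mr}

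We denote by $L_+^q(\real^N)$ the set of non-negative functions in $L^q(\real^N)$ and by $\|\cdot\|_q$ the norm of $L^q(\real^N)$. Integrals with respect to $x$ are over $\real^N$ unless a domain is indicated. Three parameters are used throughout:
\begin{equation}
	\delta := \frac{\sigma+2}{N}, \qquad q_c := \frac{p-m}{\delta}, \qquad \kappa := \frac{2(p-p_G)}{\sigma+2}. \label{par}
\end{equation}

\medskip

\noindent\textbf{A. Existence}. The notion of solution is that of \cite[Definition~2.1]{IL}, with $q$ in place of $r+1$.

\begin{definition}\label{def.ws}
Let $q>1$, $T\in(0,\infty]$ and $u_0\in L_+^q(\real^N)\cap L^\infty(\real^N)$. We call $u$ a weak solution to~\eqref{cp} on $[0,T)$ if
\begin{equation*}
	u\in L^\infty_{\mathrm{loc}}\big([0,T),L_+^q(\real^N)\cap L^\infty(\real^N)\big), \qquad \nabla u^{(m+q-1)/2}\in L^2_{\mathrm{loc}}\big([0,T),L^2(\real^N)\big),
\end{equation*}
and, for every $\vartheta\in C_c^2([0,T)\times\real^N)$,
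\begin{equation}
	\int_0^T\int \big[(u_0-u)\partial_t\vartheta - u^m\Delta\vartheta - |x|^\sigma u^p\vartheta\big]\,dxdt = 0. \label{wf}
\end{equation}
\end{definition}

\begin{theorem}\label{th.exist}
Assume~\eqref{exp}, and let $q>\max\{1,q_c\}$ and $u_0\in L_+^q(\real^N)\cap L^\infty(\real^N)$. Then~\eqref{cp} has a weak solution $u$ on $[0,T_\infty)$, where
\begin{equation*}
	T_\infty = \infty \;\text{ if }\; p\le p_G, \qquad T_\infty = c\,\|u_0\|_q^{-\kappa q/(q-q_c)} \;\text{ if }\; p>p_G,
\end{equation*}
and $c>0$ depends only on $N$, $m$, $p$, $\sigma$ and $q$. If also $u_0\in L^\ell(\real^N)$ for some $\ell\in[1,\infty)$, then
\begin{equation}
	u\in L^\infty_{\mathrm{loc}}\big([0,T_\infty),L^\ell(\real^N)\big) \label{reg1}
\end{equation}
and, when $\ell>1$,
\begin{equation}
	\nabla u^{(m+\ell-1)/2}\in L^2_{\mathrm{loc}}\big([0,T_\infty),L^2(\real^N)\big). \label{reg2}
\end{equation}
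\end{theorem}

This is \cite[Theorem~2.2]{IL}, up to the endpoint discussed in paragraph~C below. For $u_0\in L^1_+(\real^N)\cap L^\infty(\real^N)$, the choices $\ell=1$ and $\ell=m+1$ give the energy solutions of \cite[Corollary~2.3]{IL}. We do not revisit the uniqueness and blow-up results of \cite{IL}.

\bigskip

\noindent\textbf{B. Small data in the critical norm}. The condition $q_c>1$ means that $p$ exceeds the Fujita exponent $m+\delta$. In that range our estimate is valid for $q=q_c$ as well. It gives \cite[Theorem~2.10]{IL} with no extra work, and the $L^\infty$-bound, which is local in time there, becomes uniform.

\begin{theorem}\label{th.global}
Assume~\eqref{exp} and $q_c>1$. There is $\varepsilon>0$ depending only on $N$, $m$, $p$ and $\sigma$ such that, if $u_0\in L_+^{q_c}(\real^N)\cap L^\infty(\real^N)$ and $\|u_0\|_{q_c}\le\varepsilon$, then~\eqref{cp} has a weak solution $u$ on $[0,\infty)$ satisfying
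\begin{equation*}
	\|u(t)\|_{q_c}\le 1, \qquad \|u(t)\|_\infty\le 2^{1/(p-m)}\|u_0\|_\infty, \qquad t\ge0.
\end{equation*}
\end{theorem}

\bigskip

\noindent\textbf{C. The endpoint $\ell=1$}. The statement of \cite[Theorem~2.2]{IL} includes~\eqref{reg2} for $\ell=1$. The proof given there does not cover this case, because the gradient term carries a factor $\ell-1$, see also~\eqref{gron}. This assertion is the only one we leave out of Theorem~\ref{th.exist}, and the reason is that it is false.

\begin{proposition}\label{prop.end}
Assume~\eqref{exp}. There is $u_0\in L_+^1(\real^N)\cap L^\infty(\real^N)$ such that, for any $T>0$, no weak solution to~\eqref{cp} in $L^\infty\big((0,T),L^1(\real^N)\cap L^\infty(\real^N)\big)$ satisfies $\nabla u^{m/2}\in L^2((0,T)\times\real^N)$.
\end{proposition}

Theorems~\ref{th.exist} and~\ref{th.global} are proved in Section~\ref{sec.ex}. Proposition~\ref{prop.end} plays no role in their proof and is established in Section~\ref{sec.end}.

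\section{Existence}\label{sec.ex}

\subsection{Approximation}\label{sec.app}

We first recall the classical theory of
\begin{equation}
	\partial_t u = \Delta u^m + f, \qquad 0\le f\in L^\infty_{\mathrm{loc}}\big([0,\infty),L^1(\real^N)\cap L^\infty(\real^N)\big), \label{pme}
\end{equation}
see \cite{Va2007}. For each initial value in $L^1_+(\real^N)\cap L^\infty(\real^N)$ there is a unique \emph{energy solution}, that is, a distributional solution $u\in C([0,\infty),L_+^1(\real^N))$ which, for every $T>0$, is bounded on $(0,T)\times\real^N$ and satisfies $u^m\in L^2((0,T),H^1(\real^N))$. One has $\|u(t)\|_\infty\le\|u(0)\|_\infty+\int_0^t\|f\|_\infty\,ds$, and two energy solutions with sources $f$ and $\tilde f$ satisfy
\begin{equation}
	\|(u-\tilde u)_+(t)\|_1 \le \|(u-\tilde u)_+(0)\|_1 + \int_0^t \|(f-\tilde f)_+\|_1\,ds. \label{contr}
\end{equation}

We also need the usual chain rule. Let $\Phi\in C^1([0,\infty))$ be convex, with $\Phi(0)=\Phi'(0)=0$ and $\Phi'$ locally Lipschitz continuous on $(0,\infty)$. Then $t\mapsto\int\Phi(u(t))\,dx$ is locally absolutely continuous and
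\begin{equation}
	\frac{d}{dt}\int\Phi(u)\,dx + m\int\Phi''(u)u^{m-1}|\nabla u|^2\,dx = \int f\,\Phi'(u)\,dx. \label{chain}
\end{equation}
Here gradients of functions of $u$ are computed from $\nabla u^m$ on $\{u>0\}$ and are set to zero elsewhere. If $\Phi'$ vanishes near zero, then $\Phi'(u)$ is a Lipschitz function of $u^m$, hence an admissible test function, and~\eqref{chain} is the standard formula, see \cite[Lemma~1.5]{AL83}. The general case follows by applying it to $(\Phi'-\eta)_+$ and letting $\eta\searrow0$, by monotone convergence.

Now let $u_0\in L^\infty_+(\real^N)$. For $n\ge1$, the function $g_n(x,s):=\min\{|x|^\sigma s^p,ns\}$ is non-decreasing and $pn$-Lipschitz continuous in $s\ge0$. By~\eqref{contr} and Picard iteration, the iterates being bounded by $e^{nt}\|u_0\|_\infty$, the problem
\begin{equation}
	\partial_t u_n = \Delta u_n^m + g_n(x,u_n), \qquad u_n(0) = u_0\mathbf{1}_{B(0,n)}, \label{app}
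\end{equation}
has a global energy solution. Since $g_n\le g_{n+1}$, it follows from~\eqref{contr} and Gronwall's lemma that $u_n\le u_{n+1}$. All the functions $u_n$, as well as their translates in time, belong to the class
\begin{equation*}
	\mathcal{S} := \big\{\text{energy solutions $u$ to~\eqref{pme} whose source satisfies } f\le|x|^\sigma u^p\big\}.
\end{equation*}

\subsection{The a priori estimate}\label{sec.est}

The weight is handled by the following inequality.

\begin{lemma}\label{lem.sob}
There is $C>0$ depending only on $N$ and $\sigma$ such that
\begin{equation*}
	\int |x|^\sigma |w|^{2+2\delta}\,dx \le C\,\|w\|_2^{2\delta}\,\|\nabla w\|_2^2, \qquad w\in H^1(\real^N).
\end{equation*}
\end{lemma}

\begin{proof}
Set $\gamma:=2+2\delta$. Replacing $w$ by $\mu w(\lambda\,\cdot)$ multiplies both sides by $\mu^\gamma\lambda^{-N-\sigma}$, so we may assume that $\|w\|_2=\|\nabla w\|_2=1$. Since $\gamma N/(N+\sigma)=2+4/(N+\sigma)$ and $N+\sigma>\max\{N-2,0\}$, there is $\theta>N/(N+\sigma)$ such that $H^1(\real^N)$ embeds in $L^{\gamma\theta}(\real^N)$, and hence also in $L^\gamma(\real^N)$. The conjugate exponent $\theta'$ satisfies $\sigma\theta'>-N$, and H\"older's inequality gives
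\begin{equation*}
	\int |x|^\sigma|w|^\gamma\,dx \le \big\||x|^\sigma\big\|_{L^{\theta'}(B(0,1))}\|w\|_{\gamma\theta}^\gamma + \|w\|_\gamma^\gamma \le C. \qedhere
\end{equation*}
\end{proof}

The next result is the core of the paper.

\begin{proposition}\label{prop.key}
Let $q>1$ with $q\ge q_c$, and set $a:=q\delta$ and $\Lambda:=2^{1/a}$. There are $\varepsilon>0$ and $\tau>0$ depending only on $N$, $m$, $p$, $\sigma$ and $q$ with the following property. If $u\in\mathcal{S}$ and $K>0$ satisfy
\begin{equation}
	\|u(0)\|_q\le\varepsilon K^{1-q_c/q}, \label{small}
\end{equation}
then
\begin{equation*}
	\|u(t)\|_q\le K^{1-q_c/q}, \qquad \|u(t)\|_\infty\le\Lambda\max\{K,\|u(0)\|_\infty\}, \qquad 0\le t\le\tau K^{-\kappa}.
\end{equation*}
\end{proposition}

\begin{proof}
By~\eqref{par}, $\kappa=m-1+2q_c/N=p-1-\sigma q_c/N$. Hence $\mathcal{S}$ is invariant under the scaling
\begin{equation*}
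	u\longmapsto K^{-1}u\big(K^{-\kappa}t,K^{-q_c/N}x\big),
\end{equation*}
which multiplies $L^q$-norms by $K^{q_c/q-1}$, and it suffices to consider $K=1$. Below, the constants $C$, $C_1$ and $C_2$ depend only on $N$, $m$, $p$, $\sigma$ and $q$.

\medskip

\noindent\textbf{Step~1. The convex function.} Put $M:=\max\{1,\|u(0)\|_\infty\}$ and $L:=\Lambda M$, and fix $h\in(M,L)$. We define $z$ on $[0,h]$ by~\eqref{z}, that is,
\begin{equation*}
	z(s) := s\,\big(1-(s/L)^a\big)^{-1/a},
\end{equation*}
and continue it by its tangent line for $s>h$. On $(0,h]$ the ratio $z(s)/s$ is increasing and $z'(s)=(z(s)/s)^{1+a}$, so $z$ is convex on $[0,\infty)$. As $z(0)=0$, the ratio $z(s)/s$ is then non-decreasing on $(0,\infty)$, while $z'$ is constant beyond $h$. Consequently,
\begin{equation}
	s\le z(s) \;\text{ and }\; z'(s)\le\Big(\frac{z(s)}{s}\Big)^{1+a} \;\text{ for } s>0, \qquad z(s)\le\Lambda s \;\text{ for } s\le M. \label{zprop}
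\end{equation}
Let $\Phi:=z^q$ and
\begin{equation*}
	v:=z(u), \qquad y:=\int v^q\,dx, \qquad D:=\int u^{m-1}|\nabla v^{q/2}|^2\,dx.
\end{equation*}
By~\eqref{zprop}, we have $\Phi'(s)\le Cs^{q-1}$ for $s\le1$ and $s^p\Phi'(s)\le q s^{p-1-a}z(s)^{q+a}$ for $s>1$. The assumption $q\ge q_c$ reads $p-a\le m$, so that
\begin{equation*}
	u^p\Phi'(u)\le C\min\{u,1\}^q + q\,u^{m-1}v^{q+a}.
\end{equation*}
Moreover, $\int|x|^\sigma\min\{u,1\}^q\,dx\le\int_{B(0,1)}|x|^\sigma\,dx+y$, and $\Phi''\ge q(q-1)z^{q-2}(z')^2$ by the convexity of $z$. Thus~\eqref{chain} yields, with $c_0:=4m(q-1)/q$,
\begin{equation}
	y' + c_0 D \le C_1(1+y) + q\int|x|^\sigma u^{m-1}v^{q+a}\,dx. \label{en}
\end{equation}

\medskip

\noindent\textbf{Step~2. Absorption of the source.} For $k>0$ and almost every $t$, the function
\begin{equation*}
	w_k:=\big(v^{q/2}-z(k)^{q/2}\big)_+
\end{equation*}
belongs to $H^1(\real^N)$, being a Lipschitz function of $u^m$, and $\|w_k\|_2^2\le y$. Where $u\ge2k$, convexity gives $z(k)\le v/2$, whence $w_k\ge(1-2^{-q/2})v^{q/2}$. Since $q(1+\delta)=q+a$, Lemma~\ref{lem.sob} applied to $w_k$ implies
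\begin{equation*}
	\int_{\{u\ge2k\}}|x|^\sigma v^{q+a}\,dx \le Cy^\delta\int_{\{u>k\}}|\nabla v^{q/2}|^2\,dx.
\end{equation*}
We multiply by $(m-1)k^{m-2}$ and integrate over $k\in(0,\infty)$. By Fubini's theorem,
\begin{equation*}
	\int|x|^\sigma\Big(\frac u2\Big)^{m-1}v^{q+a}\,dx\le Cy^\delta D,
\end{equation*}
and~\eqref{en} becomes
\begin{equation}
	y'\le C_1(1+y)+\big(C_2y^\delta-c_0\big)D. \label{ode}
\end{equation}

\medskip

\noindent\textbf{Step~3. Conclusion.} Choose $Y\in(0,1]$ with $C_2Y^\delta\le c_0$, and set $\varepsilon:=(Y/2)^{1/q}/\Lambda$ and $\tau:=Y/(4C_1)$. Then $y(0)\le\Lambda^q\|u(0)\|_q^q\le Y/2$ by~\eqref{small} and~\eqref{zprop}. According to~\eqref{ode}, $y'\le2C_1$ as long as $y\le Y$, so $y$ cannot reach $Y$ before time $\tau$. Hence $y\le1$ on $[0,\tau]$, which gives
\begin{equation*}
	\|u(t)\|_q\le1 \quad\text{and}\quad \big|\{u(t)\ge L\}\big|\le z(h)^{-q}=\big(h^{-a}-L^{-a}\big)^{q/a}, \qquad t\in[0,\tau].
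\end{equation*}
Letting $h\nearrow L$ shows that $u(t)<L$ almost everywhere.
\end{proof}

\subsection{Passage to the limit}\label{sec.lim}

\begin{proof}[Proof of Theorem~\ref{th.exist}]
We may assume that $u_0\not\equiv0$. Let $u_n$ be the solution to~\eqref{app}.

\medskip

\noindent\textbf{Step~1. Uniform bounds.} We claim that, for each $T<T_\infty$, there is $A>0$ such that $u_n\le A$ on $[0,T]\times\real^N$ for all $n$.

\noindent$\bullet$ $p>p_G$. The claim is Proposition~\ref{prop.key} with $K=(\|u_0\|_q/\varepsilon)^{q/(q-q_c)}$, and $T_\infty:=\tau K^{-\kappa}$ has the announced form.

\noindent$\bullet$ $p\le p_G$. Suppose that $\|u_n(t_0)\|_q$ and $\|u_n(t_0)\|_\infty$ are bounded uniformly in $n$, as is the case for $t_0=0$. Since $q>q_c$, all the functions $u_n(t_0+\cdot)$ satisfy~\eqref{small} for one sufficiently large $K\ge1$. As $\kappa\le0$, we have $\tau K^{-\kappa}\ge\tau$, so both norms are bounded on $[t_0,t_0+\tau]$ uniformly in $n$. The step $\tau$ is fixed, and the claim follows with $T_\infty=\infty$.

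\medskip

\noindent\textbf{Step~2. The limit.} By Step~1, the sequence $(u_n)$ increases to a function $u$ which is bounded on $[0,T]\times\real^N$ for each $T<T_\infty$. Then $g_n(x,u_n)\to|x|^\sigma u^p$ almost everywhere. Since $|x|^\sigma$ is locally integrable, dominated convergence in the weak form of~\eqref{app} gives~\eqref{wf}.

Let $\ell\ge1$ be such that $u_0\in L^\ell(\real^N)$. We use~\eqref{chain} with $\Phi(s)=s^\ell$ if $\ell>1$, and~\eqref{contr} with $\tilde u=0$ if $\ell=1$. Splitting the source at $|x|=1$, we find, for $t\in[0,T]$,
\begin{equation}
\begin{split}
	\|u_n(t)\|_\ell^\ell & + \frac{4m\ell(\ell-1)}{(m+\ell-1)^2}\int_0^t\big\|\nabla u_n^{(m+\ell-1)/2}\big\|_2^2\,ds \\
	& \le \|u_0\|_\ell^\ell + \ell A^{p-1}\int_0^t\Big(A^\ell\int_{B(0,1)}|x|^\sigma\,dx+\|u_n\|_\ell^\ell\Big)ds.
\end{split}\label{gron}
\end{equation}
By Gronwall's lemma, the left hand side is bounded uniformly in $n$, and~\eqref{reg1} follows by monotone convergence. If $\ell>1$, the functions $(u_n^{(m+\ell-1)/2}-1/n)_+$ converge boundedly to $u^{(m+\ell-1)/2}$ and their gradients are bounded in $L^2((0,T)\times\real^N)$, which proves~\eqref{reg2}. The case $\ell=q$ is the regularity required in Definition~\ref{def.ws}.
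\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.global}]
We apply Proposition~\ref{prop.key} to $u_n$ with $q=q_c$, so that $a=p-m$ and~\eqref{small} holds for every $K>0$. Here $p>m>p_G$, hence $\kappa>0$. Letting $K\to0$ gives the two stated bounds for $u_n$ and all $t\ge0$, and Step~2 above applies unchanged.
\end{proof}

\section{The gradient bound fails for $\ell=1$}\label{sec.end}

The idea is that a bump of radius $\rho$ dissipates at a rate comparable to its mass divided by $t$ for all $t>\rho^2$, so that very thin bumps produce a logarithmic divergence.

\begin{proof}[Proof of Proposition~\ref{prop.end}]
For $i\ge1$, set $\rho_i:=2^{-64^i}$ and $n_i:=2^{-i}\rho_i^{-N}\in\mathbb{N}$. Choose points $x_{i,j}$, $1\le j\le n_i$, such that all the balls $B(x_{i,j},1)$ are disjoint, and let $u_0$ be the indicator function of the union of the balls $B(x_{i,j},\rho_i)$. It is integrable, since $\sum_i n_i\rho_i^N=1$.

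Assume for contradiction that $u$ is a bounded weak solution on $(0,T)$, $T\le1$, with $\|u(t)\|_1\le\mathcal{M}$ and $\nabla u^{m/2}\in L^2((0,T)\times\real^N)$. Then $\nabla u^m\in L^2((0,T)\times\real^N)$ and $u$ is a weak supersolution to the porous medium equation. By the comparison principle for that equation \cite{Va2007}, $u$ lies above every Barenblatt solution whose initial value is below $u_0$. Fixing a non-zero Barenblatt solution $\mathcal{B}$ with $\mathcal{B}(0)\le\mathbf{1}_{B(0,1)}$, we thus have
\begin{equation*}
	u(t,x)\ge\mathcal{B}\big(t/\rho_i^2,(x-x_{i,j})/\rho_i\big).
\end{equation*}
Let $\beta:=1/(N(m-1)+2)<1/2$. By the explicit formula for $\mathcal{B}$, there is $c_1\in(0,1)$ such that $\mathcal{B}(s)\ge c_1s^{-N\beta}$ on $B(0,c_1s^\beta)$ for $s\ge1$. Hence, for almost every $t\in(\rho_i^2,T)$,
\begin{equation*}
	u(t)\ge H:=c_1(t/\rho_i^2)^{-N\beta} \quad\text{on } B(x_{i,j},R), \qquad R:=c_1\rho_i(t/\rho_i^2)^\beta.
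\end{equation*}
Note that $HR^N=c\rho_i^N$ and $H^{m-1}R^{-2}=c/t$, where $c$ stands for positive constants independent of $i$, $j$ and $t$.

For large $i$ we have $4^iR\le4^i\rho_i^{1-2\beta}\le1$, so the balls $B_j:=B(x_{i,j},4^iR)$ are disjoint. On at least half of them the integral of $u(t)$ is at most $2\mathcal{M}/n_i=2^{i+1}\mathcal{M}\rho_i^N$, which is less than $H|B_j|/4=c\,4^{iN}\rho_i^N$ for large $i$. For such a ball, the function $(u(t)^{m/2}-(H/2)^{m/2})_+$ vanishes on at least half of $B_j$, and Poincar\'e's inequality gives
\begin{equation*}
	\int_{B_j}|\nabla u^{m/2}(t)|^2\,dx\ge c\,\frac{H^mR^N}{(4^iR)^2}\ge c\,\frac{\rho_i^N}{16^i\,t}.
\end{equation*}
Summing over these balls and integrating over $t\in(\rho_i^2,T)$, we arrive at
\begin{equation*}
	\int_0^T\|\nabla u^{m/2}(t)\|_2^2\,dt\ge c\,32^{-i}\ln\big(T/\rho_i^2\big).
\end{equation*}
The right hand side tends to infinity with $i$, a contradiction.
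\end{proof}

\end{document}
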